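\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\link}{{\mathrm{Lk}}}
\newcommand{\calN}{{\mathcal N}}

\title{Uncountably many groups of type $FP$\\ in one quasi-isometry class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct continuum many pairwise non-commensurable groups of type
$FP$ that have isomorphic Cayley graphs. They all act freely and
cocompactly on one acyclic 2-complex, and their word problems realize
every Turing degree. In particular, solvability of the word problem is
not a quasi-isometry invariant of groups of type $FP$. We deduce that
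continuum many quasi-isometry classes each contain continuum many
commensurability classes of groups of type~$FP$.
\end{abstract}

\section{Introduction}

Bestvina and Brady found groups of type $FP$ with no finite
presentation~\cite{bb}. Leary showed that there are continuum many such
groups~\cite{ufp}, and R.~Kropholler, Leary and Soroko showed that
Leary's groups $G_L(S)$ lie in continuum many quasi-isometry
classes~\cite{kls}. Their proof recovers information about the parameter
$S\subseteq\zz$ from the lengths of loops in the Cayley graph.

This leaves open how much of the algebra of a group of type $FP$ is
determined by its geometry. For finitely presented groups there are two
basic constraints: each quasi-isometry class is countable, and
solvability of the word problem is a quasi-isometry invariant, because
it is detected by the Dehn function. We show that both fail for groups
of type $FP$, even when quasi-isometry is replaced by isomorphism of
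unlabelled Cayley graphs.

\begin{theorem}\label{thm:main}
There is a locally finite acyclic 2-complex $Y$ and a family of groups
$K(S)$, indexed by the subsets $S\subseteq\zz-\{0\}$, such that:
\begin{enumerate}
\item each $K(S)$ acts freely and cellularly on $Y$, and transitively
on its vertices;
\item the word problem of $K(S)$ is Turing equivalent to $S$.
\end{enumerate}
Each $K(S)$ is of type $FP$, has cohomological dimension two, and has
the 1-skeleton of $Y$ as a Cayley graph.
\end{theorem}

The dimension is as small as possible, since groups of cohomological
dimension one are free.

\begin{corollary}\label{cor:many}
There are continuum many groups of type $FP$ with isomorphic Cayley
graphs such that no finite-index subgroup of one embeds in another.
\end{corollary}

\begin{corollary}\label{cor:wp}
None of the following is a quasi-isometry invariant of groups of type
$FP$: having solvable word problem, being recursively presented,
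embedding in a finitely presented group.
\end{corollary}

Uncountable quasi-isometry classes of finitely generated groups were
already known. They arise from extensions with finite kernel, as in
Erschler's work~\cite{erschler}, and Vankov has constructed torsion-free
examples using central extensions and
$\ell^\infty$-cohomology~\cite{vankov}. Vankov traces his interest in
the problem to a conversation between P.~Kropholler and Leary
following~\cite{kls}. He records as open the question of whether the word
problem is a quasi-isometry invariant of groups of type $FP_2$, which
Corollary~\ref{cor:wp} answers. Earlier, Brady, R.~Kropholler and Soroko
had shown that the homological Dehn function does not detect
solvability of the word problem~\cite{bks}.

Varying a central extension cannot prove Corollary~\ref{cor:many},
because a group of type $FP_2$ has only countably many central
extensions with finitely generated kernel. We use instead Leary's method
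of branching over the vertices of the CAT(0) cube complex $X_L$
associated to a right-angled Artin group $A_L$. At each non-zero height
we branch using one of two acyclic covers of $L$, and the set $S$
records the choices. The two covers are exchanged by symmetries of~$L$.
The key point is that one automorphism of $X_L$ can exchange them at any
prescribed set of vertices.

To state this precisely, let $\Sigma=(\zz/2)^m$, with basis
$\sigma_1,\ldots,\sigma_m$. The {\sl parity} of an element of $\Sigma$
is its image under the homomorphism $\Sigma\to\zz/2$ that sends each
$\sigma_i$ to~1. Call a simplicial action of $\Sigma$ on $L$
{\sl flexible} if for every simplex $\tau$ of $L$ there is an $i$ such
that $\sigma_i$ fixes pointwise the closed star of every vertex of
$\tau$. Every vertex link in $X_L$ is canonically a copy of a complex
$L^\pm$ on which $\Sigma$ also acts; see Section~\ref{sec:back}.

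\begin{lemma}\label{lem:parity}
Suppose that $\Sigma$ acts flexibly on a finite flag complex $L$, and
let $e:A_L\to\zz/2$ be any function. There is a height-preserving
automorphism $\Phi$ of $X_L$ such that, for every vertex $x$, the
induced map $\link(x)\to\link(\Phi(x))$ is given by an element of
$\Sigma$ of parity $e(x)$.
\end{lemma}

We prove this in Section~\ref{sec:parity} and construct a suitable $L$
in Section~\ref{sec:covers}. The two parts of Theorem~\ref{thm:main}
are proved in Sections~\ref{sec:groups} and~\ref{sec:word}. The last
section contains the proofs of the corollaries, including the following
one, which combines our theorem with that of~\cite{kls}.

\begin{corollary}\label{cor:manymany}
For each $d\geq 2$ there are continuum many quasi-isometry classes that
each contain continuum many pairwise non-commensurable groups of type
$FP$ and cohomological dimension~$d$.
\end{corollary}

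Unlike the main theorem of~\cite{kls}, ours is not transferred here to
Poincar\'e duality groups. A connected triangulated manifold has
countable automorphism group, so it cannot play the role of $Y$. We do
not know whether uncountably many Poincar\'e duality groups can be
quasi-isometric to each other.

\section{Background}\label{sec:back}

Homology has integer coefficients. A group that acts freely and
cocompactly on an acyclic $d$-dimensional complex is of type $FP$ and has
cohomological dimension at most $d$, since the cellular chain complex is
a finite free resolution of $\zz$. We omit base points when discussing
normal subgroups of fundamental groups.

All our cube complexes are finite-dimensional. Such a complex is CAT(0)
if and only if it is simply connected and its vertex links are flag
complexes~\cite[Ch.~II.5]{bh}. We use two standard facts about the edge
path metric $d$ on a CAT(0) cube complex with base vertex $o$;
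see~\cite{chepoi,sageev}.
\begin{itemize}
\item[(C1)] The ends of an edge are at different distances from $o$. The
edges that join a vertex $x$ to vertices closer to $o$ span a cube, of
which $x$ is the unique vertex farthest from~$o$.
\item[(C2)] A convex subcomplex $C$ has a unique vertex closest to $o$.
Every other vertex of $C$ has a neighbour in $C$ that is closer to $o$.
\end{itemize}

Let $L$ be a finite flag complex. The group $A_L$ is generated by the
vertices of $L$, with relations saying that adjacent vertices commute.
Its Salvetti complex has one vertex, a directed edge for each vertex of
$L$, and a $k$-cube for each $(k-1)$-simplex of $L$. The universal cover
$X_L$ is a CAT(0) cube complex with vertex set $A_L$, in which an edge
labelled $v$ runs from $x$ to $xv$. If $V$ is a set of vertices of $L$,
each coset $x\langle V\rangle$ spans a convex subcomplex.

The labels identify each vertex link of $X_L$ with the flag complex
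$L^\pm$ that has vertices $v^+$ and $v^-$ for each vertex $v$ of $L$,
where $u^\pm$ and $v^\pm$ are adjacent exactly when $u$ and $v$ are.
Automorphisms of $L$ act on $L^\pm$, and forgetting signs gives an
equivariant retraction $r:L^\pm\to L$.

The homomorphism $A_L\to\zz$ sending every generator to 1 has kernel the
Bestvina--Brady group $BB_L$. It extends to a {\sl height function}
$h:X_L\to\rr$ that is affine on cubes. The {\sl ascending} and
{\sl descending links} at a vertex are spanned by the directions of the
edges along which $h$ increases and decreases respectively. In $X_L$
these are the two copies of $L$ spanned by the $v^+$ and by the $v^-$.

The Morse lemma of Bestvina and Brady~\cite[Sec.~2]{bb} applies to any
cube complex $X$ with a height function pulled back from $X_L$ along a
non-degenerate cubical map. It says that, up to homotopy, $X$ is built
from $h^{-1}(0)$ by successively coning off the descending links at
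vertices of positive height and the ascending links at vertices of
negative height. If all these links are acyclic, the inclusion
$h^{-1}(0)\to X$ is therefore a homology isomorphism.

Next we describe branched covers. For a cube complex $X$, let $X^\circ$
be the complement of the open balls of radius $1/4$ about the vertices.
It is a cell complex made of truncated cubes, and we identify the sphere
about a vertex $x$ with $\link(x)$. Suppose that $X$ is a locally finite
CAT(0) cube complex with connected links, and let $\calN=(N_x)$ be a
choice of a normal subgroup $N_x$ of $\pi_1(\link(x))$ for every vertex.
Take the cover of $X^\circ$ corresponding to the normal closure of the
images of all the $N_x$. Let $X(\calN)$ be obtained from this cover by
coning off each component of the preimage of each link. The next lemma
is Leary's construction~\cite{ufp}, with arbitrary normal subgroups
allowed.

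\begin{lemma}\label{lem:branch}
The space $X(\calN)$ is a CAT(0) cube complex. The link of each vertex
above $x$ is the cover of $\link(x)$ with fundamental group $N_x$. An
automorphism of $X$ that carries $\calN$ to $\calN'$ lifts to an
isomorphism $X(\calN)\to X(\calN')$.
\end{lemma}

\begin{proof}
Geodesics to $x$ retract the complement of the open ball about $x$ onto
$\link(x)$. This retraction is null-homotopic on $\link(y)$ for
$y\neq x$, since it extends over the ball about $y$. It therefore induces
a homomorphism $\pi_1(X^\circ)\to\pi_1(\link(x))/N_x$ that kills every
member of $\calN$ and is the quotient map on $\pi_1(\link(x))$. Hence a
loop in $\link(x)$ lifts to a loop exactly when it lies in $N_x$, and
the links are as claimed.

Truncated cubes are simply connected, so they lift, and $X(\calN)$ is a
cube complex. Its links are flag because they cover flag complexes. The
group $\pi_1(X(\calN)^\circ)$ is generated by conjugates of loops in
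links, so $X(\calN)$ is simply connected. Thus it is CAT(0). An
automorphism as in the statement carries the subgroup defining one cover
of $X^\circ$ to the subgroup defining the other. It therefore lifts, and
the lift extends over the cones.
\end{proof}

\section{Automorphisms with prescribed parity}\label{sec:parity}

A symmetry of a link that fixes the star of a vertex is a familiar
source of non-discrete automorphism groups; compare Haglund and
Paulin~\cite{hp}. Flexibility supplies enough such symmetries to solve
one equation at every vertex of $X_L$.

\begin{proof} (Lemma~\ref{lem:parity}).
Let $V_i$ be the set of vertices of $L$ whose closed star is not fixed
pointwise by $\sigma_i$, and let $A_i=\langle V_i\rangle\leq A_L$. We
first find functions $f_i:A_L\to\zz/2$ such that
\begin{equation}\label{eq:f}
f_i\hbox{ is constant on each coset }xA_i,
\qquad f_1+\cdots+f_m=e.
\end{equation}

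For $x\in A_L$, let $\tau(x)$ be the set of labels of edges joining $x$
to elements of smaller word length. By (C1) this is a simplex of $L$,
or is empty. By flexibility we may choose an index $i(x)$ with
$\tau(x)\cap V_{i(x)}=\emptyset$. By (C2), $x$ is then the unique
shortest element of $xA_{i(x)}$.

Define the values $f_i(x)$ by induction on the length of $x$. For
$i\neq i(x)$, let $y$ be the shortest element of $xA_i$. Put
$f_i(x)=f_i(y)$ if $y\neq x$, and put $f_i(x)=0$ if $y=x$. Then put
\[ f_{i(x)}(x)=e(x)+\sum_{i\neq i(x)}f_i(x). \]
For every $i$ and $x$, the value of $f_i$ at $x$ equals its value at the
shortest element of $xA_i$. So \eqref{eq:f} holds.

Let $\alpha_x=\prod_i\sigma_i^{f_i(x)}$, an element of parity $e(x)$.
If $f_i(x)\neq f_i(xv)$ for a vertex $v$ of $L$, then $v\notin V_i$.
Hence
\begin{equation}\label{eq:star}
\alpha_x\hbox{ and }\alpha_{xv}\hbox{ agree on the closed star of }v.
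\end{equation}
Give the edge from $x$ to $xv$ the new label $\alpha_x(v)$, keeping its
direction. If $u$ and $v$ are adjacent then
$\alpha_{xu}(v)=\alpha_x(v)$ by \eqref{eq:star}, so opposite sides of a
square receive the same new label. The new labels at the lowest vertex
of a cube span a simplex of $L$. Thus the new labels define a cubical
map from $X_L$ to the Salvetti complex.

The edge arriving at $x$ from $xv^{-1}$ has new label
$\alpha_{xv^{-1}}(v)$, which equals $\alpha_x(v)$ by \eqref{eq:star}.
So on the link of $x$ our map is the automorphism $\alpha_x$ of
$L^\pm$. The map is therefore a covering, and it lifts to an
automorphism $\Phi$ of $X_L$ that fixes the vertex~1. Since $\Phi$
preserves the directions of edges, it preserves height.
\end{proof}

\section{A complex with two acyclic covers}\label{sec:covers}

Let $B$ be a flag triangulation of the presentation 2-complex of
Higman's group
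\[ \langle\, a_i\ (i\in\zz/4) \mid a_i a_{i+1}a_i^{-1}=a_{i+1}^2\,\rangle. \]
This group is infinite~\cite{higman} and has solvable word problem
(see~\cite{dlu}). The complex $B$ is acyclic and aspherical~\cite{dv},
so its universal cover $\widetilde B$ is also acyclic.

\begin{proposition}\label{prop:L}
There is a finite connected 2-dimensional flag complex $L$, with a
flexible action of some $\Sigma=(\zz/2)^m$, and there are normal
subgroups $N_0$, $N_1$ of $\pi_1(L)$, such that:
\begin{enumerate}
\item the corresponding covers $L_0$ and $L_1$ of $L$ are acyclic;
\item every $\sigma_i$ exchanges $N_0$ and $N_1$;
\item $N_1$ is not contained in $N_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first obtain the three numbered properties for a 3-dimensional
space, and then make the action flexible. Number the vertices of $B$
from 1 to $m$, and let
\[ Z=\bigl\{z\in[-1,1]^m : \{i:|z_i|<1\}
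\hbox{ is empty or a simplex of }B\bigr\}. \]
This is the standard cube complex with vertex set $\{\pm1\}^m$ and all
links isomorphic to $B$~\cite[Ch.~1]{davis}. Its universal cover $D$ is
CAT(0). Let $\sigma_i$ act on $Z$ by changing the sign of the $i$th
coordinate. The {\sl type} of a vertex of $Z$, or of a vertex of $D$
above it, is the number of its negative coordinates modulo two.

For $j\in\{0,1\}$, let $N_j$ be the normal subgroup of $\pi_1(Z^\circ)$
generated by the loops in the links of vertices of type $j$. Each
$\sigma_i$ exchanges the two types, and so exchanges $N_0$ and $N_1$.

Apply Lemma~\ref{lem:branch} to $D$, taking the whole fundamental group
of the link at vertices of type $j$ and the trivial subgroup at the
other vertices. Call the result $D_j$. Then $D_j^\circ$ is the cover of
$Z^\circ$ corresponding to $N_j$. The links in $D_j$ are copies of $B$
at vertices of type $j$ and copies of $\widetilde B$ at the others. In
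particular, an essential loop in the link of a vertex of type~1 lies in
$N_1$ but not in $N_0$. All the links are acyclic, so excision gives
$H_*(D_j,D_j^\circ)=0$. As $D_j$ is contractible, $D_j^\circ$ is
acyclic.

It remains to find an equivariant map from $Z^\circ$ to a flag
2-complex with a flexible action that is a homotopy equivalence. Let $H$
be the set of points of $Z$ with at least one coordinate zero, and let
$H^+=H\cap[0,1]^m$. These polyhedra are 2-dimensional. The part of $Z$
in each closed orthant is the cone, from the vertex in that orthant,
over the part of $H$ in that orthant. Hence $Z^\circ$ deformation
retracts equivariantly onto $H$.

Identify $\Sigma$ with $\{\pm1\}^m$. Then $H$ is the quotient of
$\Sigma\times H^+$ in which $(s,y)$ and $(s',y)$ are identified when
$s_i=s'_i$ for all $i$ with $y_i>0$. We enlarge the fixed sets by
defining
\[ L=(\Sigma\times H^+)/\!\sim,\qquad
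(s,y)\sim(s',y)\iff s_i=s'_i\hbox{ for all $i$ with }y_i>1/2. \]
There is an equivariant quotient map $q:H\to L$.

Define $\phi(y)_i=\max\{0,2y_i-1\}$ and
$\phi_t(y)=(1-t)y+t\phi(y)$ for $0\leq t\leq1$. The map $\phi_t$ leaves
unchanged any coordinate equal to 0 or 1, so it sends $H^+$ into itself.
It increases no coordinate, so $[s,y]\mapsto[s,\phi_t(y)]$ is a
well-defined homotopy on each of $H$ and $L$. The formula
$[s,y]\mapsto[s,\phi(y)]$ also gives a well-defined map $L\to H$, and
these two homotopies show that it is a homotopy inverse for $q$. We use
$Z^\circ\to H\to L$ to regard $N_0$ and $N_1$ as subgroups of
$\pi_1(L)$.

Triangulate $H^+$ so that each set $\{y_i\leq1/2\}$ is a subcomplex and
each simplex has diameter less than $1/4$ in the supremum norm. The
copies of these simplices make $L$ a regular cell complex. Give $L$ the
barycentric subdivision, which is a flag complex on which $\Sigma$ acts
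simplicially. Given a simplex $\tau$, choose a point $[s,y]\in\tau$ and
an index $i$ with $y_i=0$. Every point $[s',y']$ in the closed star of a
vertex of $\tau$ has $y'_i<1/2$, and so is fixed by $\sigma_i$. Thus the
action is flexible.
\end{proof}

\section{The groups $K(S)$}\label{sec:groups}

From now on $L$, $N_0$ and $N_1$ are those constructed above, and
$X=X_L$. Given $S\subseteq\zz-\{0\}$, define a normal subgroup of
$\pi_1(\link(x))=\pi_1(L^\pm)$ for each vertex $x$ of $X$ by
\[ N_x^S=\begin{cases}
\pi_1(L^\pm) & \hbox{if } h(x)=0,\\
r_*^{-1}(N_1) & \hbox{if } h(x)\in S,\\
r_*^{-1}(N_0) & \hbox{otherwise.}
\end{cases} \]
Let $X(S)$ be the resulting branched cover, with the height function
pulled back from $X$, and let $Y(S)$ be its 0-level set.

Let $X'$ be obtained from $X$ by removing only the open balls about
vertices of non-zero height. There is no branching at height zero, so
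$X(S)\to X$ is a regular covering over $X'$. The family $(N^S_x)$ is
$BB_L$-invariant, so the composite covering of $X'/BB_L$ is also
regular. Define $K(S)$ to be its group of deck transformations.

The 0-level set $\overline Y$ in $X/BB_L$ is a finite 2-complex that
does not depend on $S$. It has one vertex. Its edges are horizontal
diagonals of squares, one for each edge of $L$, and its 2-cells are
triangular slices of 3-cubes. The group $K(S)$ acts freely on $Y(S)$
with quotient $\overline Y$. The next proposition therefore proves
part~1 of Theorem~\ref{thm:main}, with $Y=Y(\emptyset)$.

\begin{proposition}\label{prop:same}
For each $S$, the complex $Y(S)$ is acyclic and is isomorphic to
$Y(\emptyset)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:branch}, the link of a vertex of $X(S)$ of non-zero
height is the pullback of $L_j\to L$ along $r$, for $j=0$ or $j=1$. Its
ascending and descending links are thus copies of $L_j$, which is
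acyclic. Since $X(S)$ is contractible, the Morse lemma shows that $Y(S)$
is acyclic.

Apply Lemma~\ref{lem:parity} to the function that takes the value
$e(x)=1$ when $h(x)\in S$ and $e(x)=0$ otherwise. Elements of $\Sigma$
of even parity preserve $r_*^{-1}(N_0)$, while those of odd parity carry
it to $r_*^{-1}(N_1)$. As $\Phi$ preserves height, it carries
$N_x^\emptyset$ to $N^S_{\Phi(x)}$ for every $x$. By
Lemma~\ref{lem:branch} it lifts to a height-preserving isomorphism
$X(\emptyset)\to X(S)$. This restricts to a cellular isomorphism
$Y(\emptyset)\to Y(S)$.
\end{proof}

In particular $Y(S)$ is connected, so $K(S)$ is a quotient of
$\pi_1(\overline Y)$ and is generated by the directed edges of $L$. In
$X$, the generator $(u,v)$ corresponds to the diagonal from $x$ to
$xuv^{-1}$. The isomorphism in Proposition~\ref{prop:same} need not
respect these generators. Indeed, the relations between them determine
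$S$, just as they do for Leary's groups~\cite{ufp}.

\begin{lemma}\label{lem:words}
Let $\gamma=(a_1,\ldots,a_l)$ be a directed edge loop in $L$ that lies
in $N_1$ but not in $N_0$. For $n\neq0$, the word
$a_1^na_2^n\cdots a_l^n$ is trivial in $K(S)$ if and only if $n\in S$.
\end{lemma}

\begin{proof}
Write $a_k=(v_{k-1},v_k)$, where $v_l=v_0$, and let $t=v_0^n$, a vertex
of $X$ of height $n$. The word describes the closed path in the 0-level
set whose $k$th part is the straight segment from $tv_{k-1}^{-n}$ to
$tv_k^{-n}$ in the plane spanned by $t\langle v_{k-1},v_k\rangle$. Cone
each segment to $t$ within its plane. The resulting triangles fit
together to give a map of a disc to $X$, with our path as its boundary.

Remove a small open disc about each interior point that maps to a vertex
of $X$. What remains maps to $X'$, and each new boundary circle maps to a
loop in a link. For the circle about the cone point, the image of this
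loop under $r$ is $\gamma$, up to orientation. For any other circle, the
image under $r$ lies in one edge of $L$, or in the union of two edges
with a common vertex. Such a loop lies in the kernel of $r_*$, and so
lifts to a loop in $X(S)$.

Since the covering of $X'$ is regular, the outer boundary lifts to a
loop if and only if the circle about the cone point does. By
Lemma~\ref{lem:branch} and the choice of $\gamma$, this happens exactly
when $n\in S$.
\end{proof}

\section{Word problems in branched covers}\label{sec:word}

Lemma~\ref{lem:words} computes $S$ from the word problem of $K(S)$. For
the converse, we carry out in a branched cover the usual reduction of a
closed path by pushing it across squares.

In the next lemma, $W$ is a CAT(0) cube complex with connected links
that covers a finite cube complex. Fix a vertex $o$ of $W$ and a vertex
$p$ of $\link(o)\subseteq W^\circ$. Edge paths starting at $o$ or $p$
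are specified by their images in the finite complex or its truncation.

\begin{lemma}\label{lem:algorithm}
Let $\calN=(N_x)$ be a family of normal subgroups for $W$. Suppose given
an oracle that decides, for an edge path from $o$ to a vertex $x$ and an
edge loop in $\link(x)$, whether the loop lies in $N_x$. Using this
oracle one can decide whether an edge path in $W^\circ$ starting at $p$
lifts to a closed path in $W(\calN)^\circ$.
\end{lemma}

\begin{proof}
Write the path as $c_0e_1c_1\cdots e_nc_n$. Here each $e_k$ is a
truncated edge of $W$, and $c_k$ is an edge path, possibly constant, in
the link of a vertex $x_k$. A lift determines an {\sl underlying} edge
path of length $n$ in $W(\calN)$. For $0<k<n$ we allow two moves.
\begin{itemize}
\item If $c_k$ is a loop that lies in $N_{x_k}$, delete
$e_kc_ke_{k+1}$.
\item Suppose that an edge $b$ of $\link(x_k)$ has the same initial and
terminal vertices as $c_k$, and that $c_kb^{-1}\in N_{x_k}$. Then
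$e_kbe_{k+1}$ consists of three sides of a truncated square. Replace
$e_kc_ke_{k+1}$ by the path along the other five sides.
\end{itemize}
The oracle decides whether a move applies. Neither move changes the ends
of the lift or increases $n$. By Lemma~\ref{lem:branch}, the first move
applies exactly when the underlying path backtracks at its $k$th vertex.
The second applies exactly when the two edges of the underlying path at
that vertex span a square.

Suppose that the underlying path is closed and $n>0$. Choose one of its
vertices farthest from its initial vertex. By (C1) one of the moves
applies there, and it reduces the sum of the distances from the initial
vertex to the vertices of the path. This sum is at most $n^2$. Hence the
underlying path is closed if and only if some sequence of at most $n^2$
moves reduces the given path to a path $c$ in $\link(o)$. A finite
search decides whether such a sequence exists. If it does not, the lift
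is not closed. If it does, the lift is closed exactly when $c$ is a loop
lying in $N_o$.
\end{proof}

\begin{lemma}\label{lem:member}
For $j=0,1$, it is decidable whether an edge loop in $L$ lies in $N_j$.
\end{lemma}

\begin{proof}
We use the notation from the proof of Proposition~\ref{prop:L}. The
isomorphism $\pi_1(L)\cong\pi_1(Z^\circ)$ is specified on finitely many
generators, so it suffices to decide whether an edge loop in $Z^\circ$
lifts to a loop in $D_j^\circ$. Apply Lemma~\ref{lem:algorithm} with
$W=D$. The type of the end of an edge path is determined by the parity
of its length. Each $N_x$ is either all of $\pi_1(B)$ or trivial,
according to that type. Since $\pi_1(B)$ has solvable word problem, the
required oracle is computable.
\end{proof}

\begin{proof} (Theorem~\ref{thm:main}).
Part~1 follows from Proposition~\ref{prop:same}, and
Lemma~\ref{lem:words} reduces $S$ to the word problem of $K(S)$.

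Conversely, suppose that we have an oracle for $S$. We can compute the
height of the end $x$ of an edge path in $X$ starting at 1. By applying
$r$ and Lemma~\ref{lem:member}, we can then decide whether a loop in
$\link(x)$ lies in $N_x^S$. So Lemma~\ref{lem:algorithm} applies with
$W=X$ and $o=1$.

A word in the generators of $K(S)$ describes a path of diagonals in $X$.
Replace each diagonal by the two truncated upper edges of its square,
joined by the link edge at the top corner. Connect these pieces by
arbitrary edge paths in the links at height zero, starting at $p$ and
ending at the copy of $p$ in the last link. There is no branching at
height zero, so the resulting path lifts to a closed path exactly when
the word is trivial in $K(S)$. This proves part~2.

By part~1, each $K(S)$ is of type $FP$, has cohomological dimension at
most two, and has the 1-skeleton of $Y$ as a Cayley graph. If one of
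these groups had cohomological dimension less than two, it would be free
by Stallings' theorem~\cite{stallings}. All of them would then be
finitely presented, since finite presentability is a quasi-isometry
invariant~\cite[I.8.24]{bh}. This is impossible, because by part~2 they
include uncountably many isomorphism types.
\end{proof}

\section{Commensurability and quasi-isometry classes}

The Turing degree of the word problem of a finitely generated group
does not increase on passing to a finitely generated subgroup, and it is
unchanged on passing to a subgroup of finite index.

\begin{proof} (Corollary~\ref{cor:many}).
There are continuum many pairwise incomparable Turing
degrees~\cite{sacks}. Choose a set $S$ of positive integers in each. If
a finite-index subgroup of $K(S)$ embeds in $K(S')$, then $S$ is Turing
reducible to $S'$, and so $S=S'$.
\end{proof}

\begin{proof} (Corollary~\ref{cor:wp}).
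The group $K(\emptyset)$ has solvable word problem. It is therefore
recursively presented, and it embeds in a finitely presented group by
Higman's theorem~\cite{higemb}. Now choose $S$ that is not recursively
enumerable. By Lemma~\ref{lem:words}, the set of words that are trivial
in $K(S)$ is not recursively enumerable. So $K(S)$ has none of the three
properties, although it is quasi-isometric to $K(\emptyset)$.
\end{proof}

For the last corollary we use free products. By Dunwoody's accessibility
theorem~\cite{dunwoody}, a group $G$ of type $FP$ splits as a finite
graph of groups with finite edge groups and with vertex groups that have
at most one end. Let $E(G)$ be the finite set of quasi-isometry classes
of the one-ended vertex groups. Papasoglu and Whyte proved that two
accessible groups are quasi-isometric if and only if they have the same
number of ends and the same set $E$~\cite[Thm.~0.4]{pw}.

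\begin{proof} (Corollary~\ref{cor:manymany}).
Consider Leary's groups $G_B(T)$, for $T\subseteq\zz$, where $B$ is the
complex from Section~\ref{sec:covers}. Since $B$ and $\widetilde B$ are
acyclic 2-complexes, these groups are of type $FP$ and have
cohomological dimension at most two~\cite{ufp}. Since $B$ is not simply
connected, they lie in continuum many quasi-isometry
classes~\cite[Thm.~1.1]{kls}. Hence there are continuum many different
sets $E(G_B(T))$. The group
\[ J(S,T)=K(S)*G_B(T)*\zz^d \]
is of type $FP$, has cohomological dimension $d$, and has infinitely
many ends. By Theorem~\ref{thm:main},
\[ E(J(S,T))=E(K(\emptyset))\cup E(G_B(T))\cup E(\zz^d). \]
So the quasi-isometry class of $J(S,T)$ does not depend on $S$. It takes
continuum many values as $T$ varies, because a finite set has only
finitely many subsets.

Now fix $T$. The set $S$ is Turing reducible to the word problem of
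$J(S,T)$, and only countably many sets are reducible to any given set.
Each commensurability class therefore contains $J(S,T)$ for only
countably many $S$. Thus the groups $J(S,T)$ form continuum many
commensurability classes.
\end{proof}

\end{document}
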